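\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\quad\rule[-1.5pt]{4pt}{9.5pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent\ignorespaces}

\title{A short proof of the near-domination theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is ``$t$-dominating'' if, of any two vertices, one has at most $t$ neighbours that are
different from and nonadjacent to the other. Reed, Scott and Seymour proved that such a graph can be
turned into a threshold graph by altering at most $646t^4$ adjacencies at each vertex. We give a short
greedy proof, in which the bound becomes $8t^2+14t$. We then refine the method to show that the best
possible bound has order $t\log t$.
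\end{abstract}

\section{Introduction}

Graphs are finite and simple, and a {\em non-neighbour} of a vertex $v$ is a vertex different from $v$
and not adjacent to it. For an integer $t\ge 0$, a vertex $u$ {\em $t$-dominates} a vertex $v$ if at
most $t$ neighbours of $v$ are non-neighbours of $u$. A graph is {\em $t$-dominating} if among any two
of its vertices there is one that $t$-dominates the other. The $0$-dominating graphs are the threshold
graphs of Chv\'atal and Hammer~\cite{CH}.

Given graphs $G,H$ with a common vertex set, call a pair of vertices {\em wrong} if it is an edge of
exactly one of them. The {\em local difference} between $G,H$ is the largest number of wrong pairs
that contain any one vertex. Reed, Scott and Seymour~\cite{RSS} proved:

\begin{thm}\label{old}
For every integer $t\ge 0$, every $t$-dominating graph has local difference at most $646t^4$ from some
$0$-dominating graph.
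\end{thm}

Their proof, the only earlier one that we know, passes first to a split graph and then to a 0/1 matrix.
Most of the work lies in repairing the matrix, once to bound a parameter called its breadth, and a
second time to make its rows nested. We work in the graph itself, and prove the following, which
implies \ref{old} because $8t^2+14t\le 22t^4$ for all integers $t\ge 0$.

\begin{thm}\label{main}
For every integer $t\ge 0$, every $t$-dominating graph has local difference at most $8t^2+14t$ from
some $0$-dominating graph.
\end{thm}

The idea is this. A threshold graph can be dismantled by repeatedly removing a vertex that is adjacent
to all or none of the others. We dismantle a $t$-dominating graph by removing vertices that are adjacent
to almost all or almost none of the others, and take the threshold graph that is dismantled in the same
way. One double count shows that our rules for choosing these vertices never get stuck, and a second
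shows that errors do not pile up at any vertex. The whole proof is in sections 2 and 3, and assumes no
other results.

The last two sections are not needed for \ref{old} or \ref{main}. They determine the best bound up to a
constant factor (logarithms are to base two):

\begin{thm}\label{sharp}
For every integer $t\ge 1$, every $t$-dominating graph has local difference at most $t\log t+27t$ from
some $0$-dominating graph. This becomes false if $t\log t+27t$ is replaced by $\frac12 t\log t$.
\end{thm}

Three ideas are taken from~\cite{RSS}. Ordering the vertices by degree, as in \ref{order}, is used in
section 4 of that paper; the count in \ref{high} is a variant of one in its reduction to split graphs;
and our lower bound adapts the binary tree example in its section 5.

\section{Lists and orders}

Suppose that we have a list of distinct vertices, each coloured red or blue. The graph {\em built from}
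the list is obtained by joining each red vertex to all later vertices, and each blue vertex to no later
vertex. This is the usual construction of threshold graphs, and we need only the easy fact that the
result is $0$-dominating. To see this, let $u$ be earlier than $v$. Each vertex earlier than $u$ is
adjacent to both or neither of $u,v$; so $u$ $0$-dominates $v$ if $u$ is red, and $v$ $0$-dominates $u$
if $u$ is blue.

A {\em $t$-order} of a graph $G$ is a linear order of $V(G)$ such that, whenever $u\le v$, at most $t$
neighbours of $u$ are non-neighbours of $v$. We use ``least'' and ``greatest'' for a $t$-order, and keep
``earlier'' and ``later'' for lists.

\begin{thm}\label{order}
Every $t$-dominating graph has a $t$-order.
\end{thm}
\Proof
Order the vertices by increasing degree, breaking ties arbitrarily, and let $u<v$. Suppose that $p$
neighbours of $u$ are non-neighbours of $v$, and $q$ neighbours of $v$ are non-neighbours of $u$. Then
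$q-p=\deg(v)-\deg(u)\ge 0$, and so $p=\min(p,q)\le t$. This proves \ref{order}.~\bbox

With $t$ fixed and $X\subseteq V(G)$, a vertex of $X$ is {\em high in $X$} if it has at most $2t$
non-neighbours in $X$, and {\em low in $X$} if it has at most $2t$ neighbours in $X$. The reverse of a
$t$-order of $G$ is a $t$-order of the complement of $G$. Thus there is a symmetry, which we call
{\em complementation}, that exchanges neighbours with non-neighbours, least with greatest, high with low,
and red with blue.

\begin{thm}\label{high}
Let $G$ be a graph with a $t$-order, let $X\subseteq V(G)$, and let $a$ be a vertex with $a\le x$ for all
$x\in X$. Then all but at most $2t$ of the neighbours of $a$ in $X$ are high in $X$.
\end{thm}
\Proof
Suppose that $S\subseteq X$ is a set of $2t+1$ neighbours of $a$, none of them high in $X$. Let $u$ be
the greatest member of $S$, and let $T\subseteq X$ be a set of $2t+1$ non-neighbours of $u$. We count the
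pairs $(x,y)\in S\times T$. Each $x\in S$ has at most $t$ neighbours in $T$, since $x\le u$. Each $y\in T$
has at most $t$ non-neighbours in $S$, since $a\le y$. Finally, at most $2t$ pairs have $x=y$, since
$u\in S\setminus T$. Hence $(2t+1)^2\le 2t(2t+1)+2t$, which is false. This proves \ref{high}.~\bbox

\section{Dismantling a near-dominating graph}

By \ref{order}, the next statement implies \ref{main}.

\begin{thm}\label{greedy}
Let $t\ge 0$ be an integer, and let $G$ be a graph with a $t$-order. Then $G$ has local difference at most
$8t^2+14t$ from some $0$-dominating graph.
\end{thm}
\Proof
Start with $X=V(G)$. While $|X|\ge 2$, let $a,b$ be the least and greatest members of $X$, and perform any
one of the following steps:
\begin{itemize}
\item remove from $X$ a neighbour of $a$ that is high in $X$, and colour it red;
\item remove from $X$ a non-neighbour of $b$ that is low in $X$, and colour it blue;
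\item if $a$ is low in $X$ and $b$ is high in $X$, remove both, colouring $a$ blue and $b$ red.
\end{itemize}
Some step is always available. Indeed, if the first is not, then $a$ is low in $X$ by \ref{high}; and if
the second is not, then $b$ is high in $X$, by complementation.

List the vertices in order of removal, breaking ties arbitrarily. If a vertex is left over, put it last,
with either colour. Let $H$ be the graph built from this list; then $H$ is $0$-dominating. Adjacency below
refers to $G$.

\claim{1}{Every vertex $v$ has at most $4t^2+6t$ earlier red non-neighbours.}
Let these non-neighbours be $u_1,\ldots,u_k$, in order of removal; they are removed in different steps. Let
$X_i$ be the set $X$ at the start of the step that removes $u_i$, and let $a_i$ be its least member. From
the rules, $u_i$ is high in $X_i$ and different from $a_i$, and either $a_i$ is adjacent to $u_i$ or they
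are removed together.

Since $v\in X_j$, we have $a_j\le v$, and so each $a_j$ is adjacent to at most $t$ of $u_1,\ldots,u_k$.
It follows that no vertex appears more than $t+1$ times in the sequence $a_1,\ldots,a_k$: it appears at most
$t$ times as some $a_j$ adjacent to $u_j$, and at most once as some $a_j$ removed together with $u_j$.

Now count the pairs $(i,j)$ with $1\le i\le j\le k$. For each of them, $a_j\in X_i\setminus\{u_i\}$. For
fixed $j$, at most $t$ of these pairs have $u_i,a_j$ adjacent. For fixed $i$, at most $2t(t+1)$ of them have
$u_i,a_j$ nonadjacent, because $u_i$ has at most $2t$ non-neighbours in $X_i$, each appearing at most $t+1$
times in the sequence. Thus
$$k(k+1)/2\le kt+2kt(t+1),$$
and so $k\le 4t^2+6t$. This proves (1).

\bigskip
The rules are invariant under complementation, so $v$ also has at most $4t^2+6t$ earlier blue neighbours.
This accounts for all wrong pairs consisting of $v$ and an earlier vertex. At most $2t$ wrong pairs consist
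of $v$ and a later vertex, since red vertices are high and blue vertices are low when they are removed.
Altogether, $v$ is in at most $2(4t^2+6t)+2t=8t^2+14t$ wrong pairs. This proves \ref{greedy}, and hence
\ref{main} and \ref{old}.~\bbox

\section{Improving the bound}

For the first half of \ref{sharp} we remove vertices in batches. Each batch is arranged by means of the
following lemma, which is a form of binary search. ($\triangle$ denotes symmetric difference.)

\begin{thm}\label{chain}
Let $m\ge 1$, and let $S_1,\ldots,S_m$ be finite sets with $|S_i\setminus S_j|\le t$ whenever $i<j$. Then
there are sets $T_1,\ldots,T_m$ with
$$S_1\cap\cdots\cap S_m\subseteq T_1\subseteq\cdots\subseteq T_m\subseteq S_1\cup\cdots\cup S_m$$
and $|S_i\triangle T_i|\le t\log m$ for each $i$.
\end{thm}
\Proof
We use induction on $m$. Let $h=\lceil m/2\rceil$ and $T_h=S_h$. Put $S_i'=S_i\cap S_h$ for $i<h$, and
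$S_i'=S_i\cup S_h$ for $i>h$; in both cases $|S_i\triangle S_i'|\le t$. Each of the sequences
$(S_i':i<h)$ and $(S_i':i>h)$ has at most $m/2$ terms, and satisfies the hypothesis if it is nonempty.
Applying the inductive hypothesis to each gives sets $T_i\;(i\ne h)$ with
$|S_i'\triangle T_i|\le t\log m-t$. Those with $i<h$ form a chain between $S_1\cap\cdots\cap S_m$ and $S_h$,
and those with $i>h$ form a chain between $S_h$ and $S_1\cup\cdots\cup S_m$. This proves \ref{chain}.~\bbox

\begin{thm}\label{batch}
Let $t\ge 1$ be an integer, and let $G$ be a graph with a $t$-order. Then $G$ has local difference at most
$t\log t+27t$ from some $0$-dominating graph.
\end{thm}
\Proof
Let $X_1=V(G)$. For $i=1,2,\ldots$, as long as $X_i\ne\emptyset$, we carry out {\em round $i$} as follows.
Suppose first that $i$ is odd. Let $A_i$ consist of the $m=\min(4t,|X_i|)$ least members of $X_i$, say
$p_1<\cdots<p_m$. Let $B_i$ be the set of neighbours of $p_m$ that are high in $X_i\setminus A_i$, and let
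$X_{i+1}=X_i\setminus(A_i\cup B_i)$. Colour $A_i$ blue and $B_i$ red. For $1\le r\le m$ let $S_r$ be the set
of neighbours of $p_r$ in $B_i$, take $T_1,\ldots,T_m$ as in \ref{chain}, and list $A_i\cup B_i$ in the order
$$T_1,\ p_1,\ T_2\setminus T_1,\ p_2,\ \ldots,\ T_m\setminus T_{m-1},\ p_m,\ B_i\setminus T_m,$$
ordering each set arbitrarily. If $i$ is even, do the same in the complement of $G$, with the $t$-order
reversed and the colours exchanged. Concatenate the lists from rounds $1,2,\ldots$, and let $H$ be the graph
built from the result.

\claim{1}{Each red vertex of round $i$ has at most $3t$ non-neighbours in $X_{i+1}$, and each blue vertex of
round $i$ has at most $3t$ neighbours in $X_{i+1}$.}
By complementation we may assume that $i$ is odd. The vertices of $B_i$ are high in $X_i\setminus A_i$,
which gives the first statement. By \ref{high}, $p_m$ has at most $2t$ neighbours in $X_{i+1}$; and each
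$p_r$ has at most $t$ further neighbours there, since $p_r\le p_m$. This proves (1).

\bigskip
Fix a vertex $v$, in round $i$ say, and let $W$ be the set of vertices that form a wrong pair with $v$.

\claim{2}{$|W\cap X_i|\le t\log t+9t$, and $|W\cap(A_j\cup B_j)|\le 5t$ for each $j<i$.}
For the first statement we may assume that $i$ is odd. If $v=p_r$, then $W\cap B_i=S_r\triangle T_r$. So $W$
has at most $4t$ members in $A_i$, at most $t\log(4t)=t\log t+2t$ in $B_i$, and at most $3t$ in $X_{i+1}$,
by (1). If $v\in B_i$, then $W$ has at most $4t$ members in $A_i$ and at most $2t$ in $X_i\setminus A_i$. For
the second statement we may assume that $j$ is odd. The members of $W\cap B_j$ are non-neighbours of $v$ and
neighbours of the greatest member of $A_j$, which is less than $v$; so there are at most $t$ of them. Since
$|A_j|\le 4t$, this proves (2).

\claim{3}{At most $8t$ members of $W$ belong to rounds $1,\ldots,i-3$.}
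We may assume that $i\ge 4$. Let $U$ be the set of red members of $W$ in these rounds; they are
non-neighbours of $v$. Let $h$ be whichever of $i-2,i-1$ is odd. Since $v\in X_h\setminus A_h$, the set $A_h$
has exactly $4t$ members, all less than $v$, and so each has at most $t$ neighbours in $U$. By (1), each
member of $U$ has at least $t$ neighbours in $A_h$. Hence $t|U|\le 4t^2$, that is, $|U|\le 4t$. The
complementary argument, with $h$ even, gives the same bound for the blue members. This proves (3).

\bigskip
Using (2) for $X_i$ and for rounds $i-2,i-1$, and (3) for the rest, we obtain
$|W|\le (t\log t+9t)+10t+8t$. This proves \ref{batch}.~\bbox

\section{A lower bound}

Reed, Scott and Seymour~\cite{RSS} used a binary tree to show that no analogue of \ref{old} holds for
bipartite graphs in which only one side has nearly nested neighbourhoods. If the tree has at most $2t$ leaves,
then the condition on the other side holds automatically. Taking $t$ copies of each internal vertex of such a
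tree leads to the second half of \ref{sharp}.

\begin{thm}\label{lower}
For every integer $t\ge 1$, there is a $t$-dominating graph $G$ whose local difference from every
$0$-dominating graph on $V(G)$ is more than $\frac12 t\log t$.
\end{thm}
\Proof
Choose an integer $k$ with $t<2^k\le 2t$, and let $B=\{1,\ldots,2^k\}$. For $1\le \ell\le k$, partition $B$
into intervals of size $2^\ell$, and call all these intervals {\em blocks}. Let $G$ consist of the stable set
$B$ and a clique $A$, where $A$ is made up of the following vertices:
\begin{itemize}
\item for each block $I$, a set $C_I$ of $t$ vertices, whose neighbours in $B$ are the members of the lower
half of $I$ and the numbers greater than $\max I$;
\item for each $s\in B$, a set $D_s$ of $kt$ vertices, whose neighbours in $B$ are $s,\ldots,2^k$.
\end{itemize}
Let $s,s'\in B$ with $s<s'$. A vertex adjacent to $s$ and not to $s'$ lies in $C_I$ for a block $I$ that has
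$s$ in its lower half and $s'$ in its upper half. There is only one such block, and so $s'$ $t$-dominates $s$.
Each vertex of $A$ $0$-dominates each vertex of $B$; and of any two vertices of $A$, one $t$-dominates the
other, since $|B|\le 2t$. Thus $G$ is $t$-dominating.

Suppose that $H$ is $0$-dominating and has local difference less than $kt/2$ from $G$. For $s<s'$ in $B$,
some vertex of $D_{s'}$ forms a wrong pair with neither $s$ nor $s'$, and so is adjacent in $H$ to $s'$ and
not to $s$. Hence $s'$ $0$-dominates $s$ in $H$. It follows that in $H$, each $x\in C_I$ is adjacent either to
none of the lower half of $I$ or to all of the upper half. In either case $x$ forms a wrong pair with at least
$|I|/2$ members of $B$. The blocks of each of the $k$ sizes partition $B$, and so there are at least $kt|B|/2$
wrong pairs between $A$ and $B$. Some vertex of $B$ is in at least $kt/2$ of them, a contradiction. Since
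$k>\log t$, this proves \ref{lower}.~\bbox

Together, \ref{order}, \ref{batch} and \ref{lower} prove \ref{sharp}.

\end{document}
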